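\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Pdn}{\mathcal{P}_{d,n}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Sph}{S^{n-1}}

\begin{document}

\title[Singular oscillatory integrals: a short proof]{A short proof of the logarithmic bound for singular oscillatory integrals on $\re^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; Secondary 26D05}

\begin{abstract}
Let $P$ be a real polynomial on $\re^n$ of degree at most $d$, and let $\Omega$ have integral zero on $\Sph$. We give a short, self-contained proof that
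\[
\bigg|p.v.\int_{\re^n}e^{iP(x)}\frac{\Omega(x/|x|)}{|x|^n}\,dx\bigg|\leq 3\log d\,\|\Omega\|_{L^1(\Sph)}+c\,(\|\Omega\|_{L\log L(\Sph)}+1),
\]
where $c$ is absolute. This contains a theorem of Papadimitrakis and Parissis. The proof uses no induction on the degree. The logarithm comes from a single Lagrange interpolation, at nodes spaced like the squares $1,4,\dots,d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pdn$ for the set of real polynomials in $n$ variables whose degree does not exceed $d$, and $\sigma$ for the unnormalized surface measure on $\Sph$ (counting measure if $n=1$). We consider kernels
\begin{equation}\label{kernel}
K(x)=\frac{\Omega(x/|x|)}{|x|^n},\qquad \int_{\Sph}\Omega\,d\sigma=0,
\end{equation}
and measure their size by
\[
\|\Omega\|_{L\log L}=\int_{\Sph}|\Omega|\,(1+\log^+|\Omega|)\,d\sigma .
\]
For $P\in\Pdn$ and $0<\epsilon<R$ put
\[
I_{\epsilon,R}(P)=\int_{\epsilon\leq|x|\leq R}e^{iP(x)}K(x)\,dx .
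\]
The principal value is the limit of $I_{\epsilon,R}(P)$ as $\epsilon\to0$ and $R\to\infty$.

Bounds independent of the coefficients of $P$ go back to Stein and Wainger \cite{SW} for $n=1$, and to Stein \cite{S} for bounded $\Omega$ in any dimension. Parissis \cite{P} proved that for $n=1$ the best bound has order $\log d$. Papadimitrakis and Parissis \cite[Theorem 1.1]{PP} then showed that, for $d\geq2$,
\begin{equation}\label{PPbound}
\sup_{P\in\Pdn}\bigg|p.v.\int_{\re^n}e^{iP(x)}K(x)\,dx\bigg|\leq c\log d\,(\|\Omega\|_{L\log L}+1),
\end{equation}
with $c$ independent of $n$, $d$ and $\Omega$. Al-Qassem, Cheng and Pan \cite{ACP} later obtained logarithmic bounds for kernels that are also rough in the radial variable, using an $L^1\to L^2$ estimate and extrapolation. Our purpose is to give a simple proof of \eqref{PPbound}, in the following slightly stronger form.

\begin{theorem}\label{main}
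Let $n,d\geq1$, and let $K$ be as in \eqref{kernel} with $\|\Omega\|_{L\log L}<\infty$. For every $P\in\Pdn$ the principal value exists, and
\[
\bigg|p.v.\int_{\re^n}e^{iP(x)}K(x)\,dx\bigg|\leq 3\log d\,\|\Omega\|_{L^1}+c\,(\|\Omega\|_{L\log L}+1),
\]
where $c$ is an absolute constant. Every truncation $I_{\epsilon,R}(P)$ obeys the same bound.
\end{theorem}

\begin{remark}
Since $\|\Omega\|_{L^1}\leq\|\Omega\|_{L\log L}$, Theorem \ref{main} implies \eqref{PPbound}, including its uniformity in the dimension.
\end{remark}

The proof rests on one estimate for polynomials of a single variable.

\begin{lemma}\label{sublevel}
Let $q(x)=\sum_{k=1}^d a_kx^k$ with $\sum_{k=1}^d|a_k|\geq1$. Let $\alpha\geq1$ and $E=\{x\geq1:|q(x)|\leq\alpha\}$. Then
\[
\int_E\frac{dx}{x}\leq\log(8\alpha d^2).
\]
\end{lemma}

This takes the place of the logarithmic measure lemma \cite[Lemma 1.3]{PP}, which gives
\begin{equation}\label{PPlemma}
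\int_E\frac{dx}{x}\leq c\Big(1+\frac1d\log^+\frac{\alpha}{M}\Big),\qquad M=\max_{d/2<k\leq d}|a_k| .
\end{equation}
Only the upper half of the coefficients appears in \eqref{PPlemma}, so it is applied in \cite{PP} inside an induction from $d/2$ to $d$, with a separate argument for linear phases. Lemma \ref{sublevel} involves all the coefficients, and no induction is needed.

Both estimates are proved by interpolating at points of $E$. This idea is classical. It was used by Vinogradov \cite{V}, and it also gives the Remez inequality with a non-sharp constant; see \cite[\S2]{NSV}. In \cite{PP} the nodes cut $E$ into pieces of equal logarithmic measure, and the resulting products take a long computation to estimate. We instead make the measure of $E$ to the left of the $j$-th node equal to $2\log j$ plus a constant. The products then reduce to a ratio of factorials.

Two other steps are taken from the earlier proofs. Splitting the integral according to whether the derivative of the phase is large or small comes from \cite{P,PP}. Combining Young's inequality with the integrability of a negative power of a homogeneous polynomial comes from \cite{PP}. There the integrability is deduced from a theorem of Carbery and Wright \cite{CW}; here the inequality between arithmetic and geometric means is enough. No result from the references is assumed in what follows.

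Section \ref{s.prelim} contains two elementary lemmas. Lemma \ref{sublevel} is proved in Section \ref{s.log}, and Theorem \ref{main} in Section \ref{s.proof}. In Section \ref{s.1d} we record the explicit bounds that the proof gives on the line and for odd kernels.

\begin{notation}
Throughout, $c$ stands for positive numerical constants, not necessarily equal to one another. Norms of $\Omega$ are taken with respect to $\sigma$.
\end{notation}

\section{Preliminary results}\label{s.prelim}

The first lemma is van der Corput's first derivative test, written for the measure $dr/r$.

\begin{lemma}\label{vdc}
Let $p$ be a real polynomial and $q(r)=rp'(r)$. If $q$ is monotone and $|q|\geq\alpha>0$ on $[a,b]\subset(0,\infty)$, then
\[
\bigg|\int_a^b e^{ip(r)}\frac{dr}{r}\bigg|\leq\frac2\alpha .
\]
\end{lemma}

\begin{proof}
We have $e^{ip}/r=(e^{ip})'/(iq)$, and $1/q$ is monotone and of constant sign. Integration by parts bounds the integral by
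\[
\frac1{|q(a)|}+\frac1{|q(b)|}+\bigg|\frac1{q(a)}-\frac1{q(b)}\bigg|=\frac{2}{\min(|q(a)|,|q(b)|)}\leq\frac2\alpha .\qedhere
\]
\end{proof}

The second lemma is \cite[Corollary 2.3]{PP}; compare also Ricci and Stein \cite{RS}. We prove it by the familiar device of factoring the polynomial along parallel lines.

\begin{lemma}\label{sphere}
Let $H$ be a homogeneous polynomial of degree $k\geq1$ on $\re^n$ with $\max_{\Sph}|H|=1$. Then
\[
\int_{\Sph}|H|^{-\frac1{2k}}\,d\sigma\leq c .
\]
\end{lemma}

\begin{proof}
After a rotation, $|H(1,0,\dots,0)|=1$. For fixed $y\in\re^{n-1}$, the coefficient of $t^k$ in $H(t,y)$ is $H(1,0,\dots,0)$. Hence $|H(t,y)|=\prod_{j=1}^k|t-z_j|$ for some complex numbers $z_j$. By the inequality between arithmetic and geometric means,
\[
\int_{-1}^1|H(t,y)|^{-\frac1{2k}}\,dt\leq\frac1k\sum_{j=1}^k\int_{-1}^1\frac{dt}{|t-\operatorname{Re}z_j|^{1/2}}\leq\int_{-1}^1\frac{dt}{|t|^{1/2}}=4 .
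\]
Integrate this over the unit ball of $\re^{n-1}$, which has volume $v_{n-1}=\pi^{\frac{n-1}2}/\Gamma(\frac{n+1}2)$. Using polar coordinates, we obtain
\[
\int_{\Sph}|H|^{-\frac1{2k}}\,d\sigma=\Big(n-\frac12\Big)\int_{|x|\leq1}|H(x)|^{-\frac1{2k}}\,dx\leq4n\,v_{n-1}.
\]
The right side tends to $0$ as $n\to\infty$, so it is bounded by an absolute constant.
\end{proof}

\section{The logarithmic measure of a sublevel set}\label{s.log}

\begin{proof}[Proof of Lemma \ref{sublevel}]
Suppose that $\int_E dx/x>\log(8\alpha d^2)$. The function $F(x)=\int_{E\cap[1,x]}dt/t$ is continuous and $F(1)=0$. So for $j=1,\dots,d$ there is a least $x_j>1$ with
\[
F(x_j)=\log(8\alpha j^2).
\]
Since $F$ is locally constant outside the closed set $E$, minimality forces $x_j\in E$. From $F(y)-F(x)\leq\log(y/x)$ for $1\leq x\leq y$ we get
\begin{equation}\label{nodes}
x_j\geq8\alpha j^2,\qquad\qquad \frac{x_j}{x_l}\geq\frac{j^2}{l^2}\quad(l<j).
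\end{equation}
The first inequality gives $s:=\sum_{j=1}^d1/x_j\leq1/(4\alpha)$. The second gives $|1-x_j/x_l|\geq|1-j^2/l^2|$, both for $l<j$ and for $l>j$. Thus, with $l$ running over $\{1,\dots,d\}\setminus\{j\}$,
\begin{equation}\label{product}
\begin{split}
\prod_{l\neq j}\Big|1-\frac{x_j}{x_l}\Big|\geq\prod_{l\neq j}\frac{|l-j|\,(l+j)}{l^2}
&=(j-1)!\,(d-j)!\cdot\frac{(d+j)!}{2j\cdot j!}\cdot\frac{j^2}{(d!)^2}\\
&=\frac{(d-j)!\,(d+j)!}{2\,(d!)^2}\geq\frac12,
\end{split}
\end{equation}
because $(d+j)!/d!\geq d^j\geq d!/(d-j)!$.

The polynomial $q(x)/x$ has degree less than $d$, so Lagrange's formula gives
\[
\sum_{k=1}^d a_kx^{k-1}=\sum_{j=1}^d\frac{q(x_j)}{x_j}\prod_{l\neq j}\frac{1-x/x_l}{1-x_j/x_l}.
\]
The absolute values of the coefficients of $\prod_{l\neq j}(1-x/x_l)$ have sum $\prod_{l\neq j}(1+1/x_l)\leq e^s$. Using \eqref{product} and $|q(x_j)|\leq\alpha$, we conclude that
\[
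\sum_{k=1}^d|a_k|\leq2\alpha s\,e^s\leq\tfrac12e^{1/4}<1,
\]
contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{tail}
Let $p(r)=\sum_{j=1}^d b_jr^j$ be a real polynomial, and let $k$ be any index with $b_k\neq0$. If $|b_k|^{-1/k}\leq a<b$, then
\[
\bigg|\int_a^be^{ip(r)}\frac{dr}{r}\bigg|\leq3\log(2d)+6 .
\]
\end{corollary}

\begin{proof}
Dilating $r$, we may assume that $|b_k|=1$ and $a\geq1$. Then $q(r)=rp'(r)$ is nonconstant and satisfies the hypothesis of Lemma \ref{sublevel}. The zeros of $q-d$, $q+d$ and $q'$ cut $[a,b]$ into at most $3d$ intervals. On each of them $q$ is monotone, and either $|q|\leq d$ throughout or $|q|\geq d$ throughout. By Lemma \ref{sublevel} with $\alpha=d$, the intervals of the first kind contribute at most $\log(8d^3)$ in total. By Lemma \ref{vdc}, each of the others contributes at most $2/d$.
\end{proof}

\begin{remark}
The choice of nodes is explained by the Chebyshev polynomial $T_d$. The polynomial
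\[
q(x)=\frac\alpha2\Big(1-T_d\Big(1-\frac{2x}{\alpha d^2}\Big)\Big)
\]
satisfies $q(0)=0$, $q'(0)=1$, and $|q|\leq\alpha$ on $[0,\alpha d^2]$. So Lemma \ref{sublevel} is sharp apart from the factor $8$. This $q$ takes the values $\alpha$ and $0$ alternately at the points $\alpha d^2\sin^2\frac{\pi j}{2d}$, $1\leq j\leq d$, which are comparable to $\alpha j^2$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s.proof}

If $P$ is constant, every $I_{\epsilon,R}(P)$ vanishes. Otherwise discard the constant term, which only contributes a unimodular factor, and write $P=P_1+\dots+P_d$ with $P_j$ homogeneous of degree $j$. Let $m_j=\max_{\Sph}|P_j|$. The substitution $x\mapsto\lambda x$ preserves $K(x)\,dx$, rescales $\epsilon$ and $R$, and replaces $m_j$ by $\lambda^jm_j$. Taking $1/\lambda=\max_jm_j^{1/j}$, we may assume that $m_j\leq1$ for all $j$ and $m_k=1$ for some $k$. Put
\[
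\rho(\theta)=|P_k(\theta)|^{-1/k}\geq1,\qquad\theta\in\Sph .
\]
Lemma \ref{sphere} says that $\int_{\Sph}\rho^{1/2}\,d\sigma\leq c$. In particular $\rho$ is finite almost everywhere.

Since $\Omega$ has integral zero, we may subtract a radial function from $e^{iP}$. Thus
\[
I_{\epsilon,R}(P)=\int_{\Sph}J_{\epsilon,R}\,\Omega\,d\sigma,\qquad
J_{\epsilon,R}(\theta)=\int_\epsilon^R\big(e^{iP(r\theta)}-\mathbf 1_{(0,1/2]}(r)\big)\frac{dr}{r}.
\]
Fix $\theta$ with $\rho(\theta)<\infty$, and divide $[\epsilon,R]$ into three parts, some of which may be empty.
\begin{itemize}
\item Where $r\leq\frac12$, we have $|e^{iP(r\theta)}-1|\leq\sum_{j\geq1}r^j\leq2r$. This part contributes at most $1$.
\item Where $\frac12<r\leq\rho(\theta)$, the integrand has modulus $1/r$. This part contributes at most $\log(2\rho(\theta))$.
\item Where $r>\rho(\theta)$, Corollary \ref{tail} applies to $p(r)=P(r\theta)$, whose $k$-th coefficient is $P_k(\theta)$. This part contributes at most $3\log(2d)+6$.
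\end{itemize}
As $7+4\log2<10$, these add up to
\begin{equation}\label{ray}
|J_{\epsilon,R}(\theta)|\leq3\log d+10+\log\rho(\theta).
\end{equation}

For $u\geq0$ and $v>0$ we have Young's inequality $u\log v\leq u\log^+u+v$, which follows from $\log(v/u)\leq v/u$. With $u=|\Omega|$ and $v=\rho^{1/2}$ it gives
\begin{equation}\label{young}
\int_{\Sph}|\Omega|\log\rho\,d\sigma\leq2\int_{\Sph}|\Omega|\log^+|\Omega|\,d\sigma+c .
\end{equation}
By \eqref{ray} and \eqref{young},
\[
|I_{\epsilon,R}(P)|\leq3\log d\,\|\Omega\|_{L^1}+10\,\|\Omega\|_{L\log L}+c ,
\]
which is the required bound for the truncations.

It remains to pass to the limit. Let $\rho(\theta)<\infty$. Then $J_{\epsilon,R}(\theta)$ converges as $\epsilon\to0$, because its integrand is bounded near $0$. It converges as $R\to\infty$ by Lemma \ref{vdc} and Cauchy's criterion, because the nonconstant polynomial $r\frac{d}{dr}P(r\theta)$ is eventually monotone and tends to $\pm\infty$. By \eqref{ray} and \eqref{young}, dominated convergence applies. Hence the principal value exists and satisfies the same bound. \qed

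\section{The one dimensional case}\label{s.1d}

When $n=1$ we have $|P_k(1)|=|P_k(-1)|=1$, so $\rho\equiv1$, and neither Lemma \ref{sphere} nor \eqref{young} is needed. For $K(x)=1/x$ we have $I_{\epsilon,R}(P)=J_{\epsilon,R}(1)-J_{\epsilon,R}(-1)$. So \eqref{ray} gives the upper bound of \cite{P} with explicit constants:
\begin{equation}\label{line}
\bigg|\int_{\epsilon\leq|x|\leq R}e^{iP(x)}\frac{dx}{x}\bigg|\leq6\log d+20,\qquad P\in\mathcal P_{d,1}.
\end{equation}

As observed in \cite{P,PP}, a bound on the line carries over to odd kernels in every dimension. If $\Omega\in L^1(\Sph)$ is odd and $P\in\Pdn$, then
\[
I_{\epsilon,R}(P)=\frac12\int_{\Sph}\Omega(\theta)\int_{\epsilon\leq|t|\leq R}e^{iP(t\theta)}\frac{dt}{t}\,d\sigma(\theta),
\]
and \eqref{line} yields $|I_{\epsilon,R}(P)|\leq(3\log d+10)\,\|\Omega\|_{L^1}$.

\end{document}
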